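# Uniqueness of α-SQG patches by testing with the signed distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo proved that Eulerian patch solutions of the α-SQG equation are unique in the class $W^{2,p}$ for $p>1/(1-2\alpha)$, and in the class $C^{1,\beta}$ for $\beta>4\alpha$. We give a short, elementary proof of a stronger statement. For $0<\alpha<1/2$ and $\beta>2\alpha$, a $C^{1,\beta}$ patch is unique, and stable, among all compactly supported weak solutions with values in $[0,1]$. The proof uses the signed distance to the patch boundary as a test function in the weak formulation.

## 1. Introduction

Fix $0<\alpha<\frac12$ and write $z^\perp=(-z_2,z_1)$. The α-SQG equation is
$$
\partial_t\omega+\operatorname{div}(\omega u)=0,\qquad u=K*\omega,\qquad K(z)=\frac{z^\perp}{|z|^{2+2\alpha}}=-\frac1{2\alpha}\nabla^\perp|z|^{-2\alpha}. \tag{1}
$$
The kernel $K$ is odd and locally integrable. If $f$ is bounded with compact support, then $K*f$ is bounded, continuous and divergence free.

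By a **weak solution** we mean a bounded, compactly supported function $\omega$ on $\mathbb R^2\times[0,T]$ that solves (1) in distributions. As usual, we take the representative that is weakly continuous in time. This convention is explicit in [CS] and implicit in [L]: without it one could alter a solution at a single time, and no solution would be unique. For every Lipschitz function $\varphi(x,t)$ and every $t\in[0,T]$ we then have
$$
\int\omega\varphi\,dx\,\Big|_0^t=\int_0^t\!\!\int\omega\,(\partial_t\varphi+u\cdot\nabla\varphi)\,dx\,d\tau. \tag{2}
$$
For smooth $\varphi$ this follows by a cutoff in time. For Lipschitz $\varphi$ it follows by mollification, since the derivatives converge boundedly almost everywhere.

A **$C^{1,\beta}$ patch** is a weak solution $\mathbf 1_{\Omega_t}$ in which each $\Omega_t$ is the domain bounded by a simple closed curve $\Gamma_t$, whose arc-length parametrization $\gamma_t$ satisfies
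$$
|\gamma_t'(s)-\gamma_t'(s')|\le M|s-s'|^\beta \tag{3}
$$
with $M$ independent of $t$. No uniform chord–arc bound is assumed.

### Known results

Gancedo [G] proved uniqueness for the contour equation in $H^3$, and Kiselev, Yao and Zlatoš [KYZ] proved uniqueness of $H^3$ patches. Córdoba, Córdoba and Gancedo [CCG] treated $\alpha=\frac12$. Luo [L, Theorems 1.2 and 1.3] proved that two Eulerian patch solutions with the same initial domain coincide if both have arc-length parametrizations bounded, uniformly in time, in

- **(A)** $W^{2,p}$, where $0<\alpha<\frac12$ and $p>\frac1{1-2\alpha}$; or
- **(B)** $C^{1,\beta}$, where $0<\alpha<\frac14$ and $\beta>4\alpha$.

More recently, Jeon and Zlatoš [JZ2] proved well-posedness of $H^2$ patches for $\alpha\le\frac16$. They work with unparametrized curves and allow certain patches to touch. Chen and Sun [CS] proved uniqueness of $H^2$ patches with a uniform chord–arc bound for all $0<\alpha\le\frac12$.

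Luo's proof starts from the Lagrangian flow of the boundary constructed by Kiselev and Luo [KL]. It then needs Hölder estimates for principal value integrals, a further gain of regularity in case (A), and coupled $L^2$ estimates for the tangent and the metric, proved with maximal functions. Chen and Sun show that patches solve a contour equation in the constant-speed gauge, and then estimate the difference of two contours in $H^1$.

### What is new

**Theorem.** *Let $0<2\alpha<\beta\le1$, and let $\mathbf 1_{\Omega_t}$ be a $C^{1,\beta}$ patch on $[0,T]$. There is a constant $C$, depending only on $\alpha$, $\beta$ and this patch, such that for every weak solution $\omega$ with $0\le\omega\le1$ the quantity*
$$
D(t)=\int_{\mathbb R^2}|\omega(x,t)-\mathbf 1_{\Omega_t}(x)|\,\operatorname{dist}(x,\Gamma_t)\,dx
$$
*satisfies $D(t)\le e^{Ct}D(0)$ on $[0,T]$. In particular, if $\omega(\cdot,0)=\mathbf 1_{\Omega_0}$, then $\omega(\cdot,t)=\mathbf 1_{\Omega_t}$ almost everywhere, for every $t$.*

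**Corollary.** *Two $C^{1,\beta}$ patches with $\beta>2\alpha$ and the same initial domain coincide for all $t$. In particular, uniqueness holds in cases (A) and (B).*

Thus the Hölder threshold drops from $4\alpha$ to $2\alpha$, and the Hölder result extends to all $\alpha<\frac12$. Moreover, only one of the two solutions has to be regular, or even a patch. To my knowledge these statements are new. The theorem does not contain the $H^2$ result of [CS] for $\alpha\ge\frac14$, and it does not treat touching patches.

The proof uses no flow map, contour equation, principal value or maximal function. It relies only on calculus, Rademacher's theorem and Gronwall's inequality.

### Sources of the ideas

The distance-weighted symmetric difference appears in work on mean curvature flow by Almgren, Taylor and Wang [ATW] and by Luckhaus and Sturzenhecker [LS]. A truncated version is one term of the relative entropy that Fischer and Hensel [FH] use for weak–strong uniqueness of two-phase flows. A similar weight gives stability of circular Euler patches, as in Sideris and Vega [SV]. Symmetrizing the nonlinearity by the oddness of $K$ is classical; see Schochet [S]. The good behaviour of the normal velocity near a patch boundary is also known and is used in [KYZ, JZ1]. Everything we need is proved below.

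## 2. The signed distance

From now on $\chi=\mathbf 1_{\Omega_t}$ is the patch of the theorem, $v=K*\chi$ is its velocity, and $n$ is the outer unit normal of $\Gamma_t$. Put
$$
d(x,t)=\operatorname{dist}(x,\Omega_t)-\operatorname{dist}(x,\mathbb R^2\setminus\overline{\Omega_t}),
$$
so that $d<0$ inside the patch and $d>0$ outside. We write $\bar x$ for a point of $\Gamma_t$ nearest to $x$, and often omit $t$ from the notation.

**Lemma 1.** *The function $d$ is Lipschitz on $\mathbb R^2\times[0,T]$. For almost every $(x,t)$, the point $\bar x$ is unique and*
$$
\nabla d=n(\bar x),\qquad \partial_td=-v(\bar x)\cdot n(\bar x).
$$

*Proof.* For fixed $t$, the function $d$ is 1-Lipschitz in $x$. Suppose it is differentiable at $x\notin\Gamma_t$. We have $x=\bar x+d(x)n(\bar x)$, and $d(\bar x+\lambda n(\bar x))=\lambda$ for $\lambda$ between $0$ and $d(x)$. Hence $\nabla d(x)=n(\bar x)$, and $\bar x=x-d(x)\nabla d(x)$ is unique.

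For the time dependence we use Laplace's method. Fix $x$, and let $E_t$ be either the family $\Omega_t$ or the family $\mathbb R^2\setminus\overline{\Omega_t}$. For $k\ge1$ set
$$
\rho(t)=\operatorname{dist}(x,E_t),\qquad Z_k(t)=\int_{E_t}e^{-k|y-x|}\,dy,\qquad \rho_k=-\frac1k\log Z_k .
$$
Let $\mu_{k,t}$ be the probability measure $Z_k(t)^{-1}e^{-k|y-x|}\mathbf 1_{E_t}(y)\,dy$. For fixed $t$, $\varepsilon>0$ and $R\ge0$, we have
$$
Z_k\ge c_\varepsilon e^{-k(\rho+\varepsilon)},\qquad \int_{|y-x|\ge R}e^{-k|y-x|}\,dy\le C_Re^{-kR},
$$
where $c_\varepsilon>0$ because $E_t$ is open. Taking $R=\rho$ shows that $\rho_k(t)\to\rho(t)$. Taking $R=\rho+2\varepsilon$ shows that $\mu_{k,t}$ concentrates, as $k\to\infty$, at the points of $\overline{E_t}$ nearest to $x$.

Now apply (2) to $\chi$ with $\varphi(y)=e^{-k|y-x|}$. For the exterior family, also use $\int_{\mathbb R^2}v\cdot\nabla\varphi=0$. We find that $\rho_k$ is Lipschitz and
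$$
\rho_k'(t)=\int v(y,t)\cdot\frac{y-x}{|y-x|}\,d\mu_{k,t}(y)\quad\text{for a.e. }t. \tag{4}
$$
So $|\rho_k'|\le\|v\|_\infty$, and the limit $\rho$ is $\|v\|_\infty$-Lipschitz. This holds for both families and every $x$, so $d$ is Lipschitz in $(x,t)$.

By the theorems of Rademacher and Fubini, almost every $x$ has the following property: for almost every $t$, $x\notin\Gamma_t$ and $\bar x$ is unique. Fix such an $x$ and a time interval on which $d(x,\cdot)\ne0$. Let $E_t$ be the side of $\Gamma_t$ that does not contain $x$, so that $\rho=|d|$. Since $v$ is bounded and continuous in space, the right side of (4) converges boundedly, for almost every $t$ in this interval, to
$$
v(\bar x)\cdot\frac{\bar x-x}{|\bar x-x|}=-\operatorname{sgn}(d)\,v(\bar x)\cdot n(\bar x).
$$
Integrating (4) in time and letting $k\to\infty$ gives the formula for $\partial_td$. ∎

The next lemma is the only place where $\beta>2\alpha$ enters, apart from the trivial bound $r^\beta\le r^{2\alpha}$ for $r\le1$.

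**Lemma 2.** *There is $A\ge2$ such that, for all $t\in[0,T]$ and $\xi,\xi'\in\Gamma_t$,*
$$
|n(\xi)-n(\xi')|\le A|\xi-\xi'|^\beta,\qquad \int_{\Gamma_t}|\xi-\eta|^{\beta-2\alpha-1}\,ds(\eta)\le A. \tag{5}
$$

*Proof.* Since $-1<\beta-2\alpha-1<0$, both bounds follow from (3) once we know that, uniformly in $t$, the length of $\Gamma_t$ is bounded and arc distance on $\Gamma_t$ is comparable to Euclidean distance. These two properties are often included in the definition of a patch. We check that they are automatic. By compactness of $[0,T]$, it suffices to do so for $t$ near a given $t_0$.

Choose $C^1$ tubular coordinates $(\theta,r)\in(\mathbb R/\mathbb Z)\times[-1,1]$ on a closed neighbourhood of $\Gamma_{t_0}=\{r=0\}$. They are obtained by displacing the curve along a smooth transverse vector field, and they are bi-Lipschitz.

By Lemma 1, $\Gamma_t$ lies within distance $O(|t-t_0|)$ of $\Gamma_{t_0}$. So for $t$ near $t_0$, the point $\gamma_t(s)$ has coordinates $(\theta_t(s),r_t(s))$, and $r_t\to0$ uniformly as $t\to t_0$. By (3) the functions $r_t'$ are uniformly equicontinuous, so $r_t'\to0$ uniformly as well. Since $|\gamma_t'|=1$, we get $|\theta_t'|\ge c>0$ for $t$ near $t_0$.

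Thus $\Gamma_t$ winds monotonically around the annulus, say $m\ge1$ times, and is given by $r=f(\theta)$ with $f:\mathbb R\to\mathbb R$ continuous and $m$-periodic. The function $f(\theta+1)-f(\theta)$ has mean zero, so it vanishes somewhere. As $\Gamma_t$ is simple, this forces $m=1$. Therefore $\Gamma_t$ has length at most $1/c$, and two points at arc distance $\ell$ have $\theta$-coordinates at distance at least $c\ell$ in $\mathbb R/\mathbb Z$. Since $\theta$ is Lipschitz, their Euclidean distance is at least $c'\ell$. ∎

## 3. Two estimates at a fixed time

Fix $t$ and define the symmetric kernel
$$
H(x,y)=K(x-y)\cdot\big(n(\bar x)-n(\bar y)\big).
$$
In this section $C$ depends only on $\alpha$ and $A$.

**Lemma 3.** *Let $h=|d(x)|>0$. Then*
$$
\big|(v(x)-v(\bar x))\cdot n(\bar x)\big|\le Ch, \tag{6}
$$
$$
\int_{\{y\,:\,|d(y)|\le h\}}|H(x,y)|\,dy\le Ch. \tag{7}
$$

*Proof of (6).* By the divergence theorem,
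$$
v(y)=\frac1{2\alpha}\int_\Gamma\frac{n(\eta)^\perp}{|y-\eta|^{2\alpha}}\,ds(\eta)\qquad\text{for every }y\in\mathbb R^2.
$$
To justify this, replace $|z|^{-2\alpha}$ in (1) by $(|z|^2+\varepsilon)^{-\alpha}$ and use dominated convergence.

Let $\eta\in\Gamma$. Since $n(\bar x)^\perp\cdot n(\bar x)=0$, (5) gives
$$
|n(\eta)^\perp\cdot n(\bar x)|\le A|\bar x-\eta|^\beta.
$$
Since $\bar x$ is a nearest point, $|\bar x-\eta|\le h+|x-\eta|\le2|x-\eta|$. The mean value theorem for $r\mapsto r^{-2\alpha}$ therefore gives
$$
\big||x-\eta|^{-2\alpha}-|\bar x-\eta|^{-2\alpha}\big|\le Ch\,|\bar x-\eta|^{-2\alpha-1}.
$$
Multiply the last two bounds, integrate over $\Gamma$, and use (5).

*Proof of (7).* Let $|d(y)|\le h$. Then $|\bar x-\bar y|$ and $|x-y|$ differ by at most $2h$.

Suppose first that $|x-y|\le3h$. Then $|n(\bar x)-n(\bar y)|\le\min\{2,A(5h)^\beta\}\le A(5h)^{2\alpha}$. These $y$ contribute at most
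$$
Ch^{2\alpha}\int_{|z|\le3h}|z|^{-1-2\alpha}\,dz\le Ch.
$$

Now suppose that $|x-y|>3h$. Then $h<|\bar x-\bar y|\le2|x-y|$. Every $\eta\in B(y,2h)$ satisfies $|\bar x-\eta|\le|x-y|+3h\le2|x-y|$, and hence
$$
|H(x,y)|\le C|x-y|^{\beta-2\alpha-1}\le C|\bar x-\eta|^{\beta-2\alpha-1}.
$$
The curve $\Gamma$ joins $\bar y$ to $\bar x$, so it has length at least $h$ inside $B(\bar y,h)\subset B(y,2h)$. Averaging over $\eta\in\Gamma\cap B(y,2h)$ gives
$$
|H(x,y)|\le\frac Ch\int_\Gamma\mathbf 1_{\{|y-\eta|<2h\}}\,|\bar x-\eta|^{\beta-2\alpha-1}\,ds(\eta).
$$
By Fubini's theorem and (5), the integral of the right side over $y\in\mathbb R^2$ is at most $\frac Ch\cdot4\pi h^2\cdot A$. This proves (7). ∎

## 4. Proof of the theorem

Put $w=\omega-\chi$, so that the velocity of $\omega$ is $v+K*w$. Since $0\le\omega\le1$, we have $|w|\le1$, with $w\le0$ in $\Omega_t$ and $w\ge0$ outside. Hence
$$
D(t)=\int|w|\,|d|\,dx=\int w\,d\,dx.
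$$
The last expression is linear in $w$, so the weak formulation computes it. Apply (2) with $\varphi=d$ to both $\omega$ and $\chi$, and subtract. This gives
$$
D(t)-D(0)=\int_0^t(I_1+I_2+I_3)\,d\tau,
$$
where
$$
I_1=\int w\,(\partial_td+v\cdot\nabla d)\,dx,\qquad
I_2=\int\chi\,(K*w)\cdot\nabla d\,dx,\qquad
I_3=\int w\,(K*w)\cdot\nabla d\,dx.
$$
We estimate these at almost every time.

**The term $I_1$.** By Lemma 1, $\partial_td+v\cdot\nabla d=(v(x)-v(\bar x))\cdot n(\bar x)$. So (6) gives $|I_1|\le CD$.

**The term $I_2$.** The field $\chi\nabla d$ is the gradient of the compactly supported Lipschitz function $\min(d,0)$, and $K*w$ is divergence free. So $I_2=0$.

**The term $I_3$.** By Lemma 1 and the oddness of $K$,
$$
I_3=\iint w(x)w(y)\,K(x-y)\cdot n(\bar x)\,dy\,dx=\frac12\iint w(x)w(y)H(x,y)\,dy\,dx.
$$
Both integrals converge absolutely. The last integrand is symmetric in $x$ and $y$, so we may bound the integral by twice the integral of its absolute value over $\{|d(y)|\le|d(x)|\}$. Using $|w(y)|\le1$ and (7), we obtain
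$$
|I_3|\le\int|w(x)|\int_{\{|d(y)|\le|d(x)|\}}|H(x,y)|\,dy\,dx\le C\int|w|\,|d|\,dx=CD.
$$

Altogether $D(t)\le D(0)+C\int_0^tD(\tau)\,d\tau$, and Gronwall's inequality gives $D(t)\le e^{Ct}D(0)$. If $D(0)=0$, then $w(\cdot,t)=0$ almost everywhere, because $d(\cdot,t)$ vanishes only on the null set $\Gamma_t$. ∎

**Proof of the corollary.** Apply the theorem with $\omega$ equal to the second patch. At each time the two domains agree up to a null set. Each is the interior of the support of its indicator function, so they are equal.

In case (B), the solutions are $C^{1,\beta}$ patches with $\beta>4\alpha>2\alpha$. In case (A), Hölder's inequality gives (3) with
$$
\beta=1-\frac1p>2\alpha,\qquad M=\sup_t\|\gamma_t''\|_{L^p}.
$$
In both cases the assumed norms bound $\sup|\gamma_t|$ uniformly in $t$, so the solutions have compact support, as our definition requires. This is immediate except in case (A) with $p<\infty$. There the length $L_t=\|\gamma_t'\|_{L^p}^p$ is bounded above, $L_t\ge M^{-1/\beta}$ because $\gamma_t'$ has mean zero, and $\sup|\gamma_t|\le L_t^{-1/p}\|\gamma_t\|_{L^p}+L_t$. ∎
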